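\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\J}{\mathbf J}

\begin{document}

\title{Diameter Bounds in Orlicz Space under Arbitrary Degenerations of K\"ahler Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the diameter and the volume of geodesic balls of a K\"ahler metric $\omega$, defined on a Zariski open subset of a compact K\"ahler variety $(Y,\omega_0)$, in terms of an Orlicz norm of its volume density. The diameter is at most $C(\int\omega_0^n\cdot\int\omega\wedge\omega_0^{n-1})^{1/2}$. Here $C$ depends on $(Y,\omega_0)$ only through local data, and only through the dimension when $Y$ is projective with the Fubini-Study metric. The estimates are therefore uniform in degenerations with reducible or non-reduced limit, where the $L^\infty$-estimate and the Poincar\'e inequality can fail. Our integrability condition on the $N$-function is necessary and sufficient, and the growth of the bound with the degree is optimal.
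\end{abstract}

\tableofcontents

\section{Introduction}

By Yau's theorem \cite{Ya78}, a K\"ahler metric on a compact manifold can be prescribed by its cohomology class and its volume form. Ko{\l}odziej \cite{Ko98} showed that an Orlicz bound on the volume density controls the potential. Guo-Phong-Song-Sturm \cite{GPSS1} discovered that a bound in $L(\log L)^p$, $p>n$, also controls the Green's function, the diameter and the volume of balls, with no curvature assumption. A lower bound on the density required there was removed in \cite{GT25,GPSS2,Vu26}. Singular metrics were treated in \cite{GPSS3,NV24}.

Two questions have been pursued since. The first is how much integrability is needed. Guedj-Guenancia-Zeriahi \cite{GGZ} bounded the diameter for densities in $L(\log L)^n(\log\log L)^p$, $p>2n$, when the class stays in a compact subset of the K\"ahler cone. L.~Zhang and Z.~Zhang \cite[Theorems 1.4 and 4.7]{ZZ26} proved diameter and volume bounds in degenerating classes for the $N$-functions
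\begin{equation}\label{old}
\Phi\ge g_0\,g_1^n\,g_2^{2n}\cdots g_{k-1}^{2n}\,g_k^p,\qquad k\ge2,\quad p>2n,
\end{equation}
where $g_0(t)=t$ and $g_{i+1}=\log(1+g_i)$. W.~Zhang and Y.~Zhang \cite{WY1,WY2} found the optimal volume bounds for $L(\log L)^p$ and $L^p$. In these works the manifold is fixed.

The second question is how the estimates depend on the manifold. Guedj-T\^o \cite{GT25} proved that, for $L^p$ densities, they are uniform in a degeneration whose central fibre is irreducible and reduced. Their proof goes through the $L^\infty$-estimate for the complex Monge-Amp\`ere equation and the Green's function. When the central fibre is reducible, small eigenvalues appear (see Cao \cite{Cao26}), and both of these estimates can fail. In a related direction, Li \cite{Li} used linear projections to study exponential integrability of the distance on projective manifolds of given degree.

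In this paper we answer both questions with one estimate, whose proof uses neither an $L^\infty$-estimate nor the Green's function.

The set-up is as follows. Let $Y$ be a compact, reduced and irreducible complex space of dimension $n\ge2$ with a K\"ahler form $\omega_0$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Let $\mathbb B_r\subset\mathbb C^N$ be the ball of radius $r$, and let $\beta=dd^c|z|^2$.

\begin{definition}
An \emph{$(N,\Lambda)$-atlas} is a finite family of open sets $U_i\subset Y$, each identified with a closed analytic subset of $\mathbb B_5$, such that
\begin{itemize}
\item[(i)] $\Lambda^{-1}\beta\le\omega_0\le\Lambda\beta$ on the regular part of $U_i$;
\item[(ii)] the sets $U_i\cap\mathbb B_1$ cover $Y$, and no point lies in more than $\Lambda$ of the $U_i$.
\end{itemize}
A constant is \emph{structural} if it depends only on $n,N,\Lambda$. In the \emph{projective case}, where $Y$ lies in some projective space and $\omega_0$ is the Fubini-Study form, structural means depending only on $n$.
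\end{definition}

Every $(Y,\omega_0)$ has such an atlas. Nothing is assumed about the singularities, the curvature or the number of sheets of the $U_i$. By restricting ambient charts, one sees that all subvarieties contained in a fixed compact subset of a K\"ahler space have atlases with the same $N$ and $\Lambda$.

Let $X\subset Y_{\rm reg}$ be a nonempty Zariski open subset of $Y$, and let $\omega$ be any K\"ahler metric on $X$. Put
\[
V_0=\int_X\omega_0^n,\qquad V_1=\int_X\omega\wedge\omega_0^{n-1},\qquad V=\int_X\omega^n .
\]
We assume throughout that $V_1<\infty$. Then $V<\infty$ by Lemma \ref{extension}. Define probability measures $\nu,\mu$ and the density $F$ by
\begin{equation}
\nu=\frac{\omega_0^n}{V_0},\qquad \mu=\frac{\omega^n}{V}=F\nu .
\end{equation}
Lengths are normalized by $|\nabla f|^2=\tr_\omega(df\wedge d^cf)$, and $B_r(x)$ is the ball for the length distance $d_\omega$ of $X$. In the projective case $V_0=\deg Y$. The setting of \cite{ZZ26} is the case where $X=Y$ is fixed and $[\omega]$ contains a form $\theta\le A\omega_0$, so that $V_1\le AV_0$.

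\subsection{A priori estimate for potentials}

Let $\mathcal P$ be the set of bounded $\omega$-plurisubharmonic ($\omega$-psh) functions on $X$. On a fixed manifold, Tian's $\alpha$-invariant says that a potential is exponentially concentrated near one value. This is not uniform in degenerations. It becomes uniform if about $V_0$ values are allowed.

\begin{theorem}\label{cluster}
There is a structural constant $C$ such that, for every $w\in\mathcal P$, there is a nonempty set $Z\subset\mathbb R$ with at most $CV_0$ elements for which
\begin{equation}\label{cluster-eq}
\nu\{\dist(w,Z)>CV_1t\}\le e^{-t},\qquad\forall\,t\ge1 .
\end{equation}
\end{theorem}

\subsection{Geometric estimates of K\"ahler metrics}

Let $\Phi$ be an $N$-function with complementary function $\Phi^*$, and let $\|\cdot\|_{L^\Phi}$ be the Luxemburg norm with respect to $\nu$. As in \cite{ZZ26}, put $h(t)=(\Phi^*)^{-1}(e^t)$. Our integrability condition is $\J(0)<\infty$, where
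\begin{equation}
\J(T)=\int_T^\infty\Big(\frac{t^n}{h(t)}\Big)^{\frac1{2n-1}}\frac{dt}{t}.
\end{equation}

\begin{theorem}[Main Theorem]\label{main}
Assume that $\J(0)<\infty$ and $\|F\|_{L^\Phi}\le K$. There is a structural constant $C$ such that
\begin{equation}\label{diam}
\diam(X,\omega)\le C\sqrt{V_0V_1}\;K^{\frac1{2n}}\,\J(0)^{1-\frac1{2n}} .
\end{equation}
Moreover, let $x\in X$, $0<r\le\diam(X,\omega)$ and $\hat r=r/\sqrt{V_0V_1}$. Then
\begin{equation}\label{vol}
\mu(B_r(x))\ge\frac{\hat r^{2n}}{C\,T^n}\qquad\text{for every $T>0$ with }\ CK\,\J(T)^{2n-1}\le\hat r^{2n}.
\end{equation}
\end{theorem}

The condition $\J(0)<\infty$ holds for
\begin{equation}\label{new}
\Phi\ge g_0\,g_1^n\,g_2^{2n-1}\cdots g_{k-1}^{2n-1}\,g_k^p,\qquad k\ge2,\quad p>2n-1,
\end{equation}
so the theorem improves (\ref{old}) even on a fixed manifold. Its main content, however, is the dependence on $Y$.

\begin{corollary}\label{families}
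Fix a compact subset $Q$ of a K\"ahler space $(\mathcal Y,\omega_0)$, constants $A,K$, and $\Phi$ with $\J(0)<\infty$. Consider all $(X,\omega)$ as above for which $Y$ is an $n$-dimensional subvariety contained in $Q$, $V_0,V_1\le A$ and $\|F\|_{L^\Phi}\le K$. Their diameters are uniformly bounded. Their metric completions are compact and form a precompact set in the Gromov-Hausdorff topology.
\end{corollary}

This applies to the smooth fibres of every proper K\"ahler degeneration, whatever the central fibre is; compare \cite[Theorem B]{GT25}.

\begin{corollary}\label{Lp}
Let $1<p\le\infty$ and $1/p+1/p'=1$. With a structural constant $C$,
\[
\diam(X,\omega)^2\le C\,p'\,V_0V_1\big(1+\log\|F\|_{L^p(\nu)}\big).
\]
In particular, every K\"ahler metric in the hyperplane class of a projective manifold $Y$ has diameter at most $C(n)\deg Y\cdot\big(p'(1+\log\|F\|_{L^p(\nu)})\big)^{1/2}$.
\end{corollary}

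For instance, a bound $F_t\le|t|^{-b}$ in a polarized degeneration gives diameter $O(|\log|t||^{1/2})$. This is the rate found by Li-Tosatti \cite{LT} for Ricci-flat metrics.

\begin{theorem}\label{sharp}
Let $n\ge2$ and let $\Phi$ be any $N$-function. There are $K_0=K_0(n,\Phi)$ and $c=c(n)>0$ for which the following examples exist in the projective case.
\begin{itemize}
\item[\rm(a)] If $\J(0)=\infty$, there are smooth K\"ahler metrics in the hyperplane class of $\mathbb P^n$ with $\|F\|_{L^\Phi}\le K_0$ and arbitrarily large diameter.
\item[\rm(b)] For every $k\ge1$ there is a smooth $X=Y$ of degree $nk$ with $F=1$ and $\diam(X,\omega)\ge c\sqrt{V_0V_1}$.
\item[\rm(c)] For every $k\ge1$, $T\ge1$ and $0<v\le\min(1/2,1/h(T))$, there is an example of degree $nk$ with $\|F\|_{L^\Phi}\le K_0$ which contains a ball of radius $r\le\diam(X,\omega)$ with $\hat r\ge c\,T^{1/2}v^{1/2n}$ and $\mu(B_r(x))\le2v$.
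\end{itemize}
\end{theorem}

Thus neither the condition on $\Phi$ nor the factor $\sqrt{V_0V_1}$ can be improved. By (c), the volume bound is optimal in $r$ and in the degree simultaneously for $L^p$ and $L(\log L)^p$; see Section \ref{growth}. We do not claim that the factor $K^{1/2n}\J(0)^{1-1/2n}$ is optimal.

The use of an auxiliary Monge-Amp\`ere equation comes from Chen-Cheng \cite{CC21}, Guo-Phong-Tong \cite{GPT23} and \cite{GPSS1}. Here its solution $w$ enters a weighted Hardy inequality. That inequality involves the length of the set of values typically taken by $w$, and not the oscillation of $w$, so Theorem \ref{cluster} is enough. It is a form of the classical ground state substitution, which Guo-Song-Sturm \cite{GSS26} combine with the $L^\infty$-estimate to prove the Sobolev inequality. The condition $du\wedge d^cu\le S$ in Section \ref{slicing} is that of the complex Sobolev space of Dinh-Sibony \cite{DS06}. See \cite{DMV} for exponential estimates in that space on a fixed domain, and \cite{Vu26} for its use in diameter bounds.

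\section{Preliminary results}

\subsection{Orlicz space and the integrability condition}

We refer to \cite{KR} for $N$-functions. We use Young's inequality $st\le\Phi(s)+\Phi^*(t)$, the monotonicity of $\Phi(s)/s$, and
\begin{equation}\label{h-comp}
e^t\le\Phi^{-1}(e^t)\,h(t)\le2e^t .
\end{equation}
The last two facts imply
\begin{equation}\label{h-small}
\Phi(s)\le h(t)\,s\qquad\text{for }0\le s\le e^t/h(t).
\end{equation}
Recall also that $\int\Phi(F)\,d\nu\le K$ with $K\ge1$ implies $\|F\|_{L^\Phi}\le K$.

Let $F^\downarrow$ be the decreasing rearrangement of $F$ on $(0,1)$. Put
\begin{gather}
M(t)=\sup\{\mu(E)\,|\,\nu(E)\le e^{-t}\}=\int_0^{e^{-t}}F^\downarrow(s)\,ds,\\
\mathcal D(v)=\int_0^\infty\min\big(v,M(t)\big)^{\frac1{2n}}\frac{dt}{\sqrt t}.
\end{gather}
The function $M$ decreases to $0$, and $M(t)\ge e^{-t}$.

\begin{lemma}\label{orlicz}
If $\|F\|_{L^\Phi}\le K$, then for all $T>0$ and $0<v\le1$,
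\[
\mathcal D(v)\le4\,T^{\frac12}v^{\frac1{2n}}+C(n)K^{\frac1{2n}}\J(T)^{1-\frac1{2n}} .
\]
\end{lemma}
\begin{proof}
The first term bounds the integral over $(0,4T)$. For $j\ge0$ put $t_j=2^{j+2}T$ and $m_j=M(t_j)-M(t_{j+1})$. By Young's inequality,
\[
\sum_jm_jh(t_j/2)\le\int_0^1F^\downarrow(s)\,(\Phi^*)^{-1}(s^{-1/2})\,ds\le3K .
\]
Since $M(t_j)^{1/2n}\le\sum_{i\ge j}m_i^{1/2n}$, H\"older's inequality gives
\[
\int_{4T}^\infty M^{\frac1{2n}}\frac{dt}{\sqrt t}\le C\sum_it_i^{\frac12}m_i^{\frac1{2n}}
\le CK^{\frac1{2n}}\Big(\sum_i\Big(\frac{t_i^n}{h(t_i/2)}\Big)^{\frac1{2n-1}}\Big)^{1-\frac1{2n}} .
\]
As $h$ is increasing, the $i$-th term of the last sum is at most $C$ times the contribution of $[t_i/4,t_i/2]$ to $\J(T)$.
\end{proof}

\subsection{Extension of the metric}

Take a resolution $\varpi:\widetilde Y\to Y$ by blow-ups which is an isomorphism over $X$, and for which $D=\widetilde Y\setminus X$ is a divisor, possibly empty. The manifold $\widetilde Y$ is K\"ahler. We write $\omega_0$ for $\varpi^*\omega_0$. No constant attached to $\widetilde Y$ will enter the final estimates.

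\begin{lemma}\label{extension}
The extension of $\omega$ by zero is a closed positive current on $\widetilde Y$, and $V<\infty$. There are compactly supported Lipschitz functions $0\le\eta_k\le1$ on $X$ with $\eta_k\to1$ pointwise and $\int|\nabla\eta_k|^2d\mu\to0$.
\end{lemma}
\begin{proof}
We use the Skoda-El Mir theorem \cite[Chapter III, \S2]{Dem}: a closed positive current with locally finite mass near an analytic set extends by zero to a closed current.

Each point of $Y$ has a neighborhood $U$ with a branched covering $\pi$ onto a ball of $\mathbb C^n$ such that $\pi^*dd^c|z|^2\le C\omega_0$. Outside a proper analytic subset of the ball, $\pi$ is unramified and its fibres lie in $X$. There $\pi_*\omega$ is a closed positive form of mass at most $CV_1$. Hence it equals $dd^cu$ for a psh function $u$ on the whole ball. Since $\omega\le dd^c(u\circ\pi\circ\varpi)$ outside a proper analytic subset of $\varpi^{-1}(U)$, the form $\omega$ has finite mass on $\widetilde Y$. So its extension is closed.

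Write the extension as $\theta+dd^c\varphi$, with $\theta$ smooth and $\varphi\le0$. Let $\lambda=\log|s_D|^2\le0$, where $s_D$ defines $D$. Choose a K\"ahler form $\widetilde\omega\ge\theta$ with $\widetilde\omega+dd^c\lambda\ge0$. A non-pluripolar product of $n$ positive currents in $[\widetilde\omega]$ has mass at most $\int\widetilde\omega^n$ \cite{BEGZ10}. In particular $V<\infty$. The functions $\eta_k=(1+\lambda/k)_+$ satisfy
\[
d\eta_k\wedge d^c\eta_k\le\frac ek\big(\widetilde\omega+dd^c(ke^{\lambda/k})\big).
\]
Therefore $\int_Xd\eta_k\wedge d^c\eta_k\wedge\omega^{n-1}\le\frac ek\int\widetilde\omega^n$.
\end{proof}

We keep the notation $\theta,\varphi$. The function $\varphi$ is smooth on $X$, and $[\theta]\cdot[\omega_0]^{n-1}=V_1$. For a closed positive $(1,1)$-current $S$ on $\widetilde Y$, put $\|S\|=\int S\wedge\omega_0^{n-1}$.

Every $w\in\mathcal P$ lies in $W^{1,2}_{\rm loc}(X)$. For smooth $\chi$ we have the chain rule
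\begin{equation}\label{chain}
\omega+dd^c\chi(w)=(1-\chi'(w))\,\omega+\chi'(w)(\omega+dd^cw)+\chi''(w)\,dw\wedge d^cw .
\end{equation}

\begin{lemma}\label{energy}
Let $w\in\mathcal P$, let $\zeta$ be smooth with $0<b=\int_{\mathbb R}(\zeta')^2<\infty$, and put $u=\zeta(w)$. There is a closed positive current $S$ on $\widetilde Y$ with $\|S\|=bV_1$ and $du\wedge d^cu\le S$ on $X$. If $\Gamma\subset\widetilde Y$ is a smooth compact curve with no component in $D$, then $\int_{\Gamma\cap X}du\wedge d^cu\le b\,[\theta]\cdot\Gamma$.
\end{lemma}
\begin{proof}
Let $\chi'(s)=b^{-1}\int_{-\infty}^s(\zeta')^2$. By (\ref{chain}), $\varphi+\chi(w)$ is $\theta$-psh on $X$. It is bounded above, so it extends to $\widetilde Y$. Take $S=b(\theta+dd^c(\varphi+\chi(w)))$, and apply (\ref{chain}) on $X$ and on $\Gamma\cap X$.
\end{proof}

\section{Potentials and the complex Monge-Amp\`ere equation}

\subsection{A volume inequality by slicing}\label{slicing}

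Write $|E|=\int_E\omega_0^n$.

\begin{lemma}\label{halving}
There is $C_0=C_0(n,N,\Lambda)$ with the following property. Let $u\in W^{1,2}_{\rm loc}(X)$ with $0\le u\le1$. Suppose that $du\wedge d^cu\le S$ on $X$, where $S$ is a closed positive current on $\widetilde Y$. Then
\begin{equation}\label{halving-eq}
|\{u=1\}|\le C_0\,|\{u>0\}|\,\big(\|S\|+|\{u>0\}|\big).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $|\{u>0\}|>0$. Fix a chart $U\subset\mathbb B_5$ of the atlas and put $X'=X\cap U$. Let $0\le\eta\le1$ be a fixed cut-off function, equal to $1$ on $\mathbb B_2$ and supported in $\mathbb B_3$. Fix Borel representatives of $g=\eta u$ and of $\Theta=dg\wedge d^cg\ge0$.

For $\gamma\in U(N)$, let $\pi_\gamma(z)\in\mathbb C^{n-1}$ consist of the first $n-1$ coordinates of $\gamma z$. Let $J_\gamma\in[0,1]$ be the coarea Jacobian of $\pi_\gamma|_{X'}$ for the Euclidean metric. Define
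\[
\Gamma_{\gamma,y}=X'\cap\pi_\gamma^{-1}(y)\cap\{J_\gamma>0\},\qquad \mathcal E(\gamma,y)=\int_{\Gamma_{\gamma,y}}\Theta .
\]
Below, $\mathcal H^k$ is Euclidean Hausdorff measure and $d\gamma$ is the Haar probability measure.

{\bf Step 1.} For every $\gamma$ and almost every $y$, the curve $\Gamma=\Gamma_{\gamma,y}$ satisfies
\begin{equation}\label{curve}
\mathcal H^2(\Gamma\cap\{g=1\})\le C\,\mathcal E(\gamma,y)\,\mathcal H^2(\Gamma\cap\{g>0\}).
\end{equation}

Note that $\dim(U\setminus X)\le n-1$. By Sard's theorem, for almost every $y$ the closed analytic set $U\cap\pi_\gamma^{-1}(y)$ differs from $\Gamma$ by a discrete subset of $\mathbb B_5$. By Fubini's theorem we may also assume that $g|_\Gamma\in W^{1,2}_{\rm loc}$, with Dirichlet integral $\mathcal E(\gamma,y)$.

A complex curve is a minimal surface. So the Michael-Simon inequality \cite{MS73} gives $\|f\|_{L^2(\Gamma)}\le C\|\nabla f\|_{L^1(\Gamma)}$ for compactly supported $f$, with $C$ absolute. We apply it to $g$, cut off in $\delta$-balls around the finitely many missing points in $\overline{\mathbb B}_3$. An analytic curve has area $O(\delta^2)$ in these balls, so the error in $\|\nabla g\|_{L^1}$ is $O(\delta)$. Letting $\delta\to0$ and using the Cauchy-Schwarz inequality gives (\ref{curve}).

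{\bf Step 2.} For every $x\in X'\cap\mathbb B_1$,
\begin{equation}\label{average}
\int \mathcal E(\gamma,\pi_\gamma(x))\,d\gamma\le L:=C\big(\|S\|+|\{u>0\}|\big).
\end{equation}

Put $\alpha_x=dd^c\log|z-x|^2$. By Crofton's formula, $\alpha_x^{n-1}$ is the average of the affine subspaces of codimension $n-1$ through $x$. Hence the left side of (\ref{average}) equals $\int_{X'\setminus\{x\}}\Theta\wedge\alpha_x^{n-1}$. Almost everywhere,
\[
\Theta\le2\cdot\mathbf 1_{\mathbb B_3}\,du\wedge d^cu+C\,\mathbf 1_{\{u>0\}\setminus\mathbb B_2}\,\beta .
\]
Outside $\mathbb B_2$ we have $\alpha_x\le\beta$, so the second term contributes at most $C|\{u>0\}|$.

For the first term, push $S$ forward by the proper map $\varpi^{-1}(U)\to\mathbb B_5$. This gives a closed positive current $S'$ of bidimension $(n-1,n-1)$ in $\mathbb B_5$. The Lelong-Jensen formula \cite[Chapter III, \S5]{Dem} yields
\[
\int_{0<|z-x|<4}S'\wedge\alpha_x^{n-1}\le4^{2-2n}\int_{|z-x|<4}S'\wedge\beta^{n-1}\le\Lambda^{n-1}\|S\|.
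\]
Since $\mathbb B_3\subset\{|z-x|<4\}\subset\mathbb B_5$, this proves (\ref{average}).

{\bf Step 3.} Divide (\ref{curve}) by $\mathcal E(\gamma,y)+L$ and integrate in $y$. Slices of infinite energy contribute zero on the left. The coarea formula gives
\[
\int_{X'\cap\mathbb B_1\cap\{u=1\}}\frac{J_\gamma(x)}{\mathcal E(\gamma,\pi_\gamma(x))+L}\,d\mathcal H^{2n}(x)\le C\,\mathcal H^{2n}(X'\cap\{u>0\}).
\]
The number $\kappa=\int J_\gamma(x)^{1/2}d\gamma>0$ depends only on $n$ and $N$, because $U(N)$ acts transitively on complex $n$-planes. By the Cauchy-Schwarz inequality and (\ref{average}), the average over $\gamma$ of the integrand on the left is at least $\kappa^2/(2L)$. Thus
\[
|U\cap\mathbb B_1\cap\{u=1\}|\le CL\,|U\cap\{u>0\}|.
\]
Summing over the charts, which overlap at most $\Lambda$ times, proves the lemma.
\end{proof}

\subsection{Concentration of potentials}

We prove Theorem \ref{cluster} with $C=C(n,N,\Lambda)$. Put $\varepsilon=1/(4C_0)$ and $\ell=4V_1/\varepsilon$. Taking $u=1$ and $S=0$ in (\ref{halving-eq}) shows that $V_0\ge4\varepsilon$. Let $\sigma=w_*(\omega_0^n)$, a compactly supported measure on $\mathbb R$ of mass $V_0$.

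Let $I$ be a closed interval or half-line, and let $I^+$ be its closed $\ell$-neighborhood. Choose a smooth $0\le\zeta\le1$ which equals $1$ on $I$, vanishes outside $I^+$, and has $\int(\zeta')^2\le4/\ell$. Lemma \ref{energy} gives a current $S$ for $\zeta(w)$ with $\|S\|\le\varepsilon$. So Lemma \ref{halving} shows that
\begin{equation}\label{half}
\sigma(I^+)\le\varepsilon\quad\Longrightarrow\quad\sigma(I)\le\tfrac12\sigma(I^+).
\end{equation}

Let $Z$ consist of the points $\inf\{s\,|\,\sigma((-\infty,s])\ge k\varepsilon\}$, for integers $1\le k\le V_0/\varepsilon$. Every component $O$ of $\mathbb R\setminus Z$ has $\sigma(O)\le\varepsilon$. The sets
\[
I_j=\{s\in O\,|\,\dist(s,Z)\ge(j+1)\ell\},\qquad j\ge0,
\]
satisfy $I_{j+1}^+\subset I_j$. Hence $\sigma(I_j)\le2^{-j}\sigma(O)$ by (\ref{half}). Summing over $O$ gives
\[
\nu\{\dist(w,Z)\ge(j+1)\ell\}\le2^{-j}.
\]
For $t\ge1$ take $j=\lfloor4t\rfloor-1\ge2t$. Then $\nu\{\dist(w,Z)>4\ell t\}\le e^{-t}$. \qed

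\subsection{The projective case}

We now prove Theorem \ref{cluster} in the projective case, with $C=C(n)$. Step 2 is a version of the Maurey-Pisier rotation argument for Gaussian concentration \cite{Pi86}.

Let $\xi=(\xi_1,\dots,\xi_n)$ be independent standard complex Gaussian linear forms, and let $\xi'$ be an independent copy. Almost surely $Y\cap\{\xi=0\}$ consists of $V_0=\deg Y$ distinct points of $X$. Let $w_1(\xi)\le\dots\le w_{V_0}(\xi)$ be the values of $w$ at these points. By Crofton's formula,
\begin{equation}\label{crofton}
\nu\{w\in E\}=\frac1{V_0}\sum_k\mathbf P\{w_k(\xi)\in E\}
\end{equation}
for Borel sets $E\subset\mathbb R$. Fix $k$.

{\bf Step 1.} An estimate along a pencil.

Fix generic $\xi$ and $\xi_1'$. By Bertini's theorem, $\Gamma=\{\xi_2=\dots=\xi_n=0\}\subset\widetilde Y$ is a smooth curve with no component in $D$, and $[\theta]\cdot\Gamma=V_1$. The forms $\xi_1,\xi_1'$ define a branched covering $\Gamma\to\mathbb P^1$ whose fibre over $[a:b]$ is $\{a\xi_1+b\xi_1'=0\}$. Put
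\[
u([a:b])=w_k(a\xi_1+b\xi_1',\xi_2,\dots,\xi_n).
\]

Let $0\le\zeta\le1$ be smooth and monotone. Away from a finite set, $\zeta(u)$ is locally obtained from the branches of $\zeta(w)$ by taking maxima and minima. So its gradient agrees almost everywhere with that of one of the branches. By conformal invariance and Lemma \ref{energy}, its Dirichlet integral is at most $V_1\int(\zeta')^2$. Finite sets are removable, so $\zeta(u)\in W^{1,2}(\mathbb P^1)$.

Let $\nu_1$ be the round probability measure on $\mathbb P^1$, and let $m$ be a median of $u$. For $s\ge m$ and $\ell>0$, let $\zeta$ rise from $0$ at $s$ to $1$ at $s+\ell$, with $\int(\zeta')^2\le2/\ell$. Functions vanishing on half of the sphere satisfy $\|f\|_{L^2}\le C\|\nabla f\|_{L^1}$. Therefore
\[
\nu_1\{u>s+\ell\}\le CV_1\ell^{-1}\,\nu_1\{u>s\}.
\]
Iterate this with $\ell=2CV_1$, and argue in the same way below the median. We obtain
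\[
\nu_1\{|u-m|>C_1V_1t\}\le2e^{-t},\qquad\forall\,t>0,
\]
with $C_1$ absolute.

{\bf Step 2.} Rotation.

Let $(a,b)$ be uniformly distributed on the unit sphere of $\mathbb C^2$, independently of $\xi,\xi'$. The pair $(a\xi_1+b\xi_1',-\bar b\xi_1+\bar a\xi_1')$ has the same law as $(\xi_1,\xi_1')$. Both $[a:b]$ and $[-\bar b:\bar a]$ have law $\nu_1$. By Step 1, replacing $\xi_1$ by $\xi_1'$ changes $w_k$ by more than $2C_1V_1t$ with probability at most $4e^{-t}$. Replacing the $n$ forms one at a time, we get
\[
\mathbf P\{|w_k(\xi)-w_k(\xi')|>2nC_1V_1t\}\le4ne^{-t}.
\]
If $c_k$ is a median of $w_k$, independence then gives
\[
\mathbf P\{|w_k-c_k|>2nC_1V_1t\}\le8ne^{-t}.
\]
Take $Z=\{c_1,\dots,c_{V_0}\}$, use (\ref{crofton}), and replace $t$ by $(1+\log8n)t$. This proves (\ref{cluster-eq}). \qed

\subsection{The auxiliary Monge-Amp\`ere equation}

Only a qualitative existence statement is needed.

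\begin{lemma}\label{aux}
Let $G\ge0$ and $\int G\,d\mu=1$. There are $w_j\in\mathcal P$ such that $(\omega+dd^cw_j)^n=G_j\omega^n$ and $G_j\to G$ in $L^1(\mu)$.
\end{lemma}

When $X=Y$, this follows at once from Yau's theorem. In general we use three known facts on $\widetilde Y$. Here $\theta_\psi^n$ is the non-pluripolar Monge-Amp\`ere measure of a $\theta$-psh function $\psi$, and $P(f)$ is the largest $\theta$-psh function below $f$. Note that $\theta_\varphi^n=\mathbf 1_X\omega^n$ has mass $V>0$, so $[\theta]$ is big \cite{BEGZ10}.
\begin{itemize}
\item[(F1)] The envelope $\phi=(\lim_{c\to\infty}P(\min(\varphi+c,0)))^*\ge\varphi$ is a model potential of mass $V$ \cite{DDL18}. Every positive measure of mass $V$ with bounded density with respect to a smooth volume form equals $\theta_\psi^n$ for some $\psi$ with $\psi-\phi$ bounded \cite[Theorem A]{DDL21}.
\item[(F2)] If $\psi_1,\psi_2$ are $\theta$-psh and $u=P(\min(\psi_1,\psi_2))\not\equiv-\infty$, then $\theta_u^n\le\mathbf 1_{\{u=\psi_1\}}\theta_{\psi_1}^n+\mathbf 1_{\{u=\psi_2\}}\theta_{\psi_2}^n$ \cite[Lemma 3.7]{DDL18}.
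\item[(F3)] Two $\theta$-psh functions with bounded difference have the same total mass \cite{WN19}.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{aux}]
By a diagonal argument we may assume that $G$ is bounded and has compact support in $X$. By (F1), after adding a constant, there is $\psi\ge\varphi$ with $\theta_\psi^n=G\omega^n$. Put $\psi_j=P(\min(\psi,\varphi+j))$, and let $w_j=\psi_j-\varphi$ on $X$. Then $0\le w_j\le j$, so $w_j\in\mathcal P$. By (F2) and (F3), $\theta_{\psi_j}^n=G_j\omega^n$ with
\[
G_j\le G+\mathbf 1_{\{\psi\ge\varphi+j\}},\qquad\int G_j\,d\mu=1 .
\]
Hence $\|G_j-G\|_{L^1(\mu)}\le2\mu\{\psi\ge\varphi+j\}\to0$.
\end{proof}

\section{Hardy inequality and geometric bound}

In this section $\Delta=\tr_\omega dd^c$. In Sections \ref{hardy-sec} and \ref{diam-sec}, $C$ denotes structural constants.

\subsection{A weighted Hardy inequality}\label{hardy-sec}

\begin{lemma}\label{hardy}
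Let $w\in\mathcal P$ satisfy $(\omega+dd^cw)^n=G\omega^n$ with $G\in L^1(\mu)$. Let $\rho$ be a smooth probability density on $\mathbb R$ which is positive on $[\inf w,\sup w]$. Then every bounded Lipschitz function $f$ on $(X,\omega)$ satisfies
\begin{equation}\label{hardy-eq}
\int_Xf^2\Big(\big(n-\tfrac14\big)G^{1/n}-n\Big)d\mu\le4n\int_X\frac{|\nabla f|^2}{\rho(w)}\,d\mu .
\end{equation}
\end{lemma}
\begin{proof}
Put $\delta=1/(4n)$ and choose $\chi$ with $\chi'(s)=1-\delta+\delta\int_{-\infty}^s\rho$. The arithmetic-geometric mean inequality
\[
(\omega+dd^cw)\wedge\omega^{n-1}\ge G^{1/n}\omega^n
\]
holds for bounded potentials \cite{Di09}. So (\ref{chain}) gives, in the sense of measures,
\[
\Delta\chi(w)\ge\big(n-\tfrac14\big)G^{1/n}-n+\delta\rho(w)|\nabla w|^2 .
\]
Suppose first that $f$ has compact support. Multiply by $f^2$ and integrate by parts. Since $0\le\chi'\le1$, the left side of (\ref{hardy-eq}) is at most
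\[
\int_X\big(2|f||\nabla f||\nabla w|-\delta\rho(w)f^2|\nabla w|^2\big)d\mu\le\frac1\delta\int_X\frac{|\nabla f|^2}{\rho(w)}\,d\mu .
\]
In general, apply this to $\eta_kf$, with $\eta_k$ from Lemma \ref{extension}. We may let $k\to\infty$ because $1/\rho(w)$ is bounded.
\end{proof}

The weight $\rho$ may be chosen after $w$. We concentrate it near the set $Z$ of Theorem \ref{cluster}, so that the gaps between the points of $Z$ play no role.

\begin{proposition}\label{key}
Let $E\subset X$ be open with $0<v=\mu(E)\le1/2$. Let $f$ be a bounded $1$-Lipschitz function which vanishes outside $E$. Then
\[
\Big(\int_Xf^2d\mu\Big)^{1/2}\le C\sqrt{V_0V_1}\;v^{\frac1{2n}}\int_0^\infty\min\big(v,M(t)\big)^{\frac12}\frac{dt}{\sqrt t}.
\]
\end{proposition}
\begin{proof}
Put $b_0=v$, $b_i=\min(v,M(2^{i-1}))$ for $i\ge1$, and $\Sigma=\sum_{i\ge0}(2^ib_i)^{1/2}$. Since $M$ decreases and $M(1)\ge1/e$, the sum $\Sigma$ is at most an absolute constant times the integral in the statement.

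Let $w\in\mathcal P$, and let $Z$ and $a=CV_1$ be given by Theorem \ref{cluster}. Put $m=\#Z$. The closed $2^ia$-neighborhood $Z_i$ of $Z$ has length at most $2^{i+1}ma$. So there is a smooth probability density $\rho_i$ with $\rho_i\ge(2^{i+2}ma)^{-1}$ on $Z_i$. With $Z_{-1}=\emptyset$, (\ref{cluster-eq}) gives
\[
\mu\big(E\cap\{w\in Z_i\setminus Z_{i-1}\}\big)\le b_i,\qquad i\ge0.
\]
Choose $k$ with $[\inf w,\sup w]\subset Z_k$, and set
\[
\Sigma_k=\sum_{i\le k}(2^ib_i)^{1/2},\qquad\rho=\frac1{\Sigma_k}\sum_{i\le k}(2^ib_i)^{1/2}\rho_i .
\]
Since $|\nabla f|\le\mathbf 1_E$ almost everywhere,
\[
\int_X\frac{|\nabla f|^2}{\rho(w)}\,d\mu\le\sum_{i\le k}b_i\,\frac{2^{i+2}ma\,\Sigma_k}{(2^ib_i)^{1/2}}=4ma\,\Sigma_k^2\le CV_0V_1\Sigma^2 .
\]
The last bound does not depend on $w$.

Now take the functions $w_j$ of Lemma \ref{aux} for $G=v^{-1}\mathbf 1_E$. Apply Lemma \ref{hardy} to each $w_j$, with its own weight $\rho$, and let $j\to\infty$. We get
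\[
\Big(\big(n-\tfrac14\big)v^{-1/n}-n\Big)\int_Xf^2d\mu\le CV_0V_1\Sigma^2 .
\]
The first factor is at least $\frac14v^{-1/n}$, because $v^{1/n}\le2^{-1/n}\le1-\frac1{2n}$.
\end{proof}

\subsection{Diameter and volume of geodesic balls}\label{diam-sec}

The next estimate makes no integrability assumption on $F$.

\begin{theorem}\label{profile}
For every $x\in X$ and every finite $r$ with $0<r\le\diam(X,\omega)$,
\begin{equation}\label{profile-eq}
r\le C\sqrt{V_0V_1}\;\mathcal D\big(\mu(B_r(x))\big).
\end{equation}
\end{theorem}
\begin{proof}
Put $v=\mu(B_r(x))$, and suppose first that $v\le1/2$. Since $|\nabla d_\omega(x,\cdot)|=1$ almost everywhere, spheres have measure zero. So $s\mapsto\mu(B_s(x))$ is continuous. Choose $r=r_0>r_1>\cdots$ with $\mu(B_{r_i}(x))=v_i:=2^{-i}v$. Then $r_i\to0$.

Apply Proposition \ref{key} to $E=B_{r_i}(x)$ and $f=(r_i-d_\omega(x,\cdot))_+$. We have $f\ge r_i-r_{i+1}$ on a set of measure $v_i/2$, so
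\[
r_i-r_{i+1}\le C\sqrt{V_0V_1}\int_0^\infty v_i^{\frac1{2n}}\min\Big(1,\frac{M(t)}{v_i}\Big)^{\frac12}\frac{dt}{\sqrt t}.
\]
For fixed $t$, the sum over $i$ splits into two geometric series. Since $n\ge2$,
\[
\sum_{v_i\le M(t)}v_i^{\frac1{2n}}+M(t)^{\frac12}\sum_{v_i>M(t)}v_i^{\frac1{2n}-\frac12}\le C\min\big(v,M(t)\big)^{\frac1{2n}} .
\]
This proves (\ref{profile-eq}) when $v\le1/2$.

In particular, every ball of radius greater than $R=C\sqrt{V_0V_1}\,\mathcal D(1/2)$ has measure greater than $1/2$. Any two such balls meet, so $\diam(X,\omega)\le2R$. Since $\mathcal D$ is increasing, this also settles the case $v>1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{profile} and Lemma \ref{orlicz}, for all $T>0$,
\[
\hat r\le C\,T^{\frac12}\mu(B_r(x))^{\frac1{2n}}+CK^{\frac1{2n}}\J(T)^{1-\frac1{2n}} .
\]
Letting $T\to0$ gives (\ref{diam}). Choosing $T$ so that the last term is at most $\hat r/2$ gives (\ref{vol}).
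\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
The numbers $N,\Lambda$ depend only on $Q$ and $\omega_0$, so (\ref{diam}) is uniform. Since $\hat r\ge r/A$ and $\J(T)\to0$ as $T\to\infty$, (\ref{vol}) gives a uniform lower bound for $\mu(B_r(x))$ for each $r>0$. This bounds the cardinality of $2r$-separated sets. So the completions are compact, and Gromov's precompactness criterion applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Lp}]
Put $t_0=p'\log\|F\|_{L^p(\nu)}\ge0$. H\"older's inequality gives $M(t)\le e^{-(t-t_0)/p'}$. Hence $\mathcal D(1)\le2\sqrt{t_0}+\sqrt{2\pi np'}$, and Theorem \ref{profile} applies.
\end{proof}

\subsection{Slow growth and polynomial growth $N$-functions}\label{growth}

Here the constants $c,C$ depend also on $\Phi$ and $K$, but not on $V_0,V_1$.

Suppose that $\Phi$ is comparable to $g_0g_1^{p_1}\cdots g_k^{p_k}$ at infinity. By (\ref{h-comp}), $h$ is then comparable to $g_0^{p_1}\cdots g_{k-1}^{p_k}$. So the model function in (\ref{new}) has $\J(0)<\infty$ exactly when $p>2n-1$. The estimate (\ref{vol}) reads as follows in three basic cases.
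\begin{itemize}
\item[(i)] For $\Phi=g_0g_1^ng_2^p$ with $p>2n-1$, take $\log T=C\hat r^{-2n/(p-2n+1)}$. Then
\[
\mu(B_r(x))\ge c\exp\big(-C\hat r^{-\frac{2n}{p-2n+1}}\big).
\]
\item[(ii)] For $\Phi=g_0g_1^p$ with $p>n$, take $T=C\hat r^{-2n/(p-n)}$. Then
\[
\mu(B_r(x))\ge c\,\hat r^{\frac{2np}{p-n}} .
\]
\item[(iii)] For $\Phi=t^p/p$ with $p>1$, $h$ is a multiple of $e^{t/p'}$. Take $T=C\log(e+1/\hat r)$. Then
\[
\mu(B_r(x))\ge\frac{c\,\hat r^{2n}}{\log^n(e+1/\hat r)} .
\]
\end{itemize}
On a fixed compact manifold, (ii) and (iii) are the estimates of \cite{WY1} and \cite{WY2}. Theorem \ref{sharp}(c), with $v=1/h(T)$ and $T$ large, shows that both are attained up to a constant which is independent of the degree.

\section{Examples}

We prove Theorem \ref{sharp}. Radial examples were used for related purposes in \cite{GGZ,WY2}.

Let $q$ be a smooth positive probability density on $\mathbb R$. For a bounded $g\ge0$ with $\int gq=1$, define a convex function $\chi$ by
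\begin{equation}\label{ode}
\chi'(s)^n=\int_{-\infty}^sgq .
\end{equation}
Such a $g$ is a bounded almost everywhere limit of smooth positive functions which have the same normalization and are constant near $+\infty$ and near $-\infty$. Along this approximation, $\chi'$ and the integrals $\int\Phi(g/b)q$ converge. By Fatou's lemma, lower bounds for $\int_I\sqrt{\chi''}$ persist up to a factor $1/2$. It therefore suffices to check the estimates below for piecewise smooth $g$.

We also use an elementary fact. If $\omega\ge\chi''(\tau)\,d\tau\wedge d^c\tau$ for a function $\tau$, then $\int_0^\tau\sqrt{\chi''}$ is $1$-Lipschitz.

\subsection{Necessity of the integrability condition}

On $\mathbb C^n\subset\mathbb P^n$ put $s=\log|z|^2$. Its law under $\nu$ has density $q=ne^{ns}(1+e^s)^{-n-1}$. For smooth $g$ as above, Yau's metric in the hyperplane class with $F=g(s)$ is $U(n)$-invariant, by uniqueness. It is therefore $dd^c\chi(s)$, with $\chi$ given by (\ref{ode}). Its diameter is at least $\int\sqrt{\chi''}$.

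Assume that $\J(0)=\infty$. Since $h$ is increasing, the numbers $b_j=(2^{jn}/h(2^j))^{1/(2n-1)}$ have infinite sum. Let $I_j=[-2^j/n,-2^{j-1}/n)$, which has length $\ell_j=2^{j-1}/n$. Fix $j_0$ such that, for all $j\ge j_0$, we have $h(2^j)\ge2$, $\ell_j\ge1$, and $q\ge e^{-2^j}$ on $I_j$. For $k\ge j_0$ put
\[
B=\sum_{j=j_0}^kb_j,\qquad m_j=\frac{b_j}{B\,h(2^j)}\quad(j_0\le j\le k).
\]
Then $\sum m_jh(2^j)=1$ and $\sum m_j\le1/2$.

Define $g$ by $gq=m_j/\ell_j$ on these $I_j$, and $g=0$ elsewhere on $(-\infty,0)$. On $[0,\infty)$ let $g$ be the constant for which $\int gq=1$. This constant is at most $2$. On $I_j$ we have $g\le e^{2^j}/h(2^j)$, so (\ref{h-small}) gives
\[
\int\Phi(g)\,q\le\sum_jm_jh(2^j)+\Phi(2)=1+\Phi(2).
\]

Put $y_j=(\sum_{i=j}^km_i)^{1/n}$ and $y_{k+1}=0$. On $I_j$,
\[
\chi''\ge\frac{m_j}{n\ell_jy_j^{n-1}}\ge\frac{y_j-y_{j+1}}{n\ell_j}.
\]
Since $m_j^{1/2n}\le y_j^{1/2}\le\sum_{i\ge j}(y_i-y_{i+1})^{1/2}$, it follows that
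\[
\int\sqrt{\chi''}\ge c\sum_i2^{i/2}(y_i-y_{i+1})^{1/2}\ge c'\sum_j2^{j/2}m_j^{\frac1{2n}}=c'B^{1-\frac1{2n}} .
\]
This tends to infinity with $k$, which proves (a).

\subsection{Chains of components}\label{chains}

Fix $k\ge1$ and $T\ge1$. Let $Y=\mathbb P^1\times\mathbb P^{n-1}$, let $z$ be an affine coordinate on $\mathbb P^1$, and put $s=\log|z|^2$. Define
\[
\omega_0=dd^c\sum_{i=1}^k\log(1+e^{s-iT})+\omega_{FS},
\]
where $\omega_{FS}$ is the Fubini-Study form of $\mathbb P^{n-1}$. The product $\prod_i(1+e^{-iT}|z|^2)$ is a polynomial of degree $k$ in $|z|^2$ with positive coefficients. So $\omega_0$ is induced by a projective embedding, made from a rational normal curve and the Segre map. Its degree is $V_0=nk$. The law of $s$ under $\nu$ has density
\begin{equation}\label{q}
q(s)=\frac1k\sum_{i=1}^kq_0(s-iT),\qquad q_0(s)=\frac{e^s}{(1+e^s)^2}.
\end{equation}

Take $\omega=\omega_0$. Then $F=1$, $V_1=nk$ and $\omega\ge kq\,ds\wedge d^cs$. Since $kq\ge q_0(1)$ on each $[iT,iT+1]$, the diameter is at least $k\sqrt{q_0(1)}$. This proves (b).

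The case $k=2$ shows that the usual analytic estimates fail in the setting of Corollary \ref{families}. As $T\to\infty$, $Y$ breaks into two components inside a fixed projective space. The potential
\[
\psi=\frac12\log\frac{1+e^{s-T}}{1+e^{s-2T}}
\]
has oscillation $T/2$, although $\omega_0+dd^c\psi$ has density $1/2\le F\le3/2$. Next, consider the function of $s$ which equals $-1$ for $s\le T$, equals $1$ for $s\ge2T$, and is linear in between. It has mean zero, variance at least $1/2$, and energy $O(1/T)$. Thus the first eigenvalue of $\omega_0$ tends to zero. In particular there is no uniform Poincar\'e inequality, and no uniform $L^1$ bound for the Green's function.

\subsection{Balls of small volume}

Keep $Y$, $\omega_0$ and $q$ from Section \ref{chains}. On $X=\mathbb C^*\times\mathbb C^{n-1}$, with coordinates $(z,y)$, put
\[
\phi(y)=\log\big(|y|^2+\sqrt{1+|y|^4}\big),\qquad\tau=s+\frac{\phi(y)}k .
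\]
The function $\phi\ge0$ is strictly psh. A radial computation gives
\[
(dd^c\phi)^{n-1}=\gamma\,\omega_{FS}^{n-1},\qquad\gamma=\frac{(1+|y|^2)^n}{(1+|y|^4)^{(n+1)/2}},
\]
and this measure has mass $1$. For smooth positive $g$, and $\chi$ as in (\ref{ode}), the form
\[
\omega=dd^c\chi(\tau)=\chi''\,d\tau\wedge d^c\tau+k^{-1}\chi'\,dd^c\phi
\]
is a K\"ahler metric on $X$.

This metric has mass $1$ on each $\mathbb C^*\times\{y\}$. On each $\{z\}\times\mathbb C^{n-1}$ its potential grows at most like $k^{-1}\log|y|^2$, so its mass against $\omega_{FS}^{n-2}$ is at most $1/k$. Hence $V_1\le n$. Computing $\omega^n$ gives
\[
F=g(\tau)\,H,\qquad H=\gamma(y)\frac{q(\tau)}{q(s)} .
\]
Here $H\nu$ is a probability measure under which $\tau$ has density $q$. By (\ref{q}), $|(\log q)'|\le1$. So $H\le\gamma e^\phi\le C_2$ for some $C_2=C_2(n)$. By convexity of $\Phi$,
\begin{equation}\label{transfer}
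\int_X\Phi\Big(\frac F{8C_2}\Big)d\nu\le\int_{\mathbb R}\Phi(g/8)\,q .
\end{equation}

Put $L=\lceil k/2\rceil T$. Let $g=0$ on $(-\infty,0)$, let $gq=v/L$ on $[0,L]$, and let $g$ be constant on $(L,\infty)$, with $\int gq=1$. This constant is at most $4$, since $\int_L^\infty q\ge1/4$. On $[0,L]$ we have $q\ge e^{-T}/(4k)$, so $g/8\le ve^T\le e^T/h(T)$. By (\ref{h-small}), the right side of (\ref{transfer}) is at most $1+\Phi(1)$. This gives $\|F\|_{L^\Phi}\le K_0(n,\Phi)$.

On $(0,L)$ we have $\chi'=(v\tau/L)^{1/n}$, so $\chi''\ge v^{1/n}/(nL)$. After smoothing $g$, consider the ball of radius
\[
r=\tfrac12\big(Lv^{1/n}/n\big)^{1/2}
\]
around a point of $\{\tau=0\}$. It lies in $\{\tau<L\}$, so $r\le\diam(X,\omega)$ and its measure is at most $2v$. Finally, $V_0V_1\le n^2k$ and $L\ge kT/2$ give $\hat r\ge c(n)T^{1/2}v^{1/2n}$. This proves (c) and completes the proof of Theorem \ref{sharp}. \qed

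\end{document}
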